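\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\D}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\bH}{\beta_{\mathrm H}}
\newcommand{\kH}{\kappa_{\mathrm H}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Ren}{\mathsf R}
\newcommand{\mmid}{\mathbin{\|}}
\newcommand{\deq}{\coloneqq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
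\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the $d^{1/4}$ bound for Hamiltonian Monte Carlo\\ from a cold start}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Altschuler, and Chewi showed that $\Ot(d^{1/4})$ first-order queries suffice to sample, to high accuracy in chi-squared divergence, from a density $e^{-V}$ on $\R^d$ when $V$ is strongly convex and smooth with a Frobenius-Lipschitz Hessian. Their proof builds a R\'enyi warm start from Harnack inequalities and a two-stage analysis of a modified integrator. It then invokes a conductance bound for Metropolized Hamiltonian Monte Carlo (HMC).

We give a short proof of the whole theorem, with a slightly better bound, using only classical inequalities. Both phases run the ordinary leapfrog integrator, and one estimate along the exact stationary flow controls the discretization error in both. For the warm start, this estimate gives a sub-Gaussian coupling, which a localization scheme of Chen, Chewi, Lu, and Zhang turns into a R\'enyi bound. For the Metropolized phase, it bounds the energy error conditionally on the midpoint of a step, and an integration by parts replaces the conductance argument.
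\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Consider sampling from a density $\pi\propto\exp(-V)$ on $\R^d$ using evaluations of $V$ and $\nabla V$. Hamiltonian Monte Carlo (HMC) does this by repeatedly drawing a Gaussian momentum and following a leapfrog discretization of Hamilton's equations. Its Metropolized version (MHMC) adds an accept/reject step that removes the discretization bias~\cite{Nea11}. We are interested in how the number of evaluations grows with $d$.

\paragraph{Warm and cold starts.}
Suppose that $V$ is strongly convex and smooth, and that its Hessian is Lipschitz in the Frobenius norm. From a \emph{warm start}, meaning a law at bounded R\'enyi divergence from $\pi$, MHMC needs $\Ot(d^{1/4})$ evaluations~\cite{CGJ23}. From a cold start it can need about $d^{1/2}$, even for a Gaussian target~\cite{LST21}. Zhang, Altschuler, and Chewi~\cite{ZAC26} closed this gap by computing a warm start with $\Ot(d^{1/4})$ evaluations.

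\paragraph{The source of the difficulty.}
A step size of order $d^{-1/4}$ is accurate only when the momentum is generic relative to the position. This holds at stationarity but can fail far from it. The proof in~\cite{ZAC26} compares two non-stationary chains in R\'enyi divergence. It uses a Harnack inequality for an idealized chain, one-shot couplings with Jacobian estimates, an extra correction step in the integrator, and two stages of change of measure. This suggests a question.
\begin{center}
\emph{Can the theorem be proved with all discretization errors evaluated at stationarity?}
\end{center}

\subsection{Contributions}

We show that it can, and that the resulting proof needs none of the tools just listed.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Under the assumptions above, $\Ot(d^{1/4}\log^2(1/\eps))$ first-order queries suffice to produce a sample whose law $\mu$ satisfies $\chi^2(\mu\mmid\pi)\le\eps^2$.
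\end{theorem}

This is the main theorem of~\cite{ZAC26} (Theorems~1.1 and~3.4 there). We obtain it in the same metrics, with a query bound that holds on every run and is no worse in any parameter. As in that paper, the first phase is unadjusted and the second is Metropolized.

\begin{theorem}[Informal version of Theorem~\ref{thm:warm}]
Unadjusted HMC, run on logarithmically many quadratic perturbations of $V$, produces a R\'enyi warm start with $\Ot(d^{1/4})$ gradient queries.
\end{theorem}

The warm start is proved in \S\ref{sec:warm}. A reader willing to quote~\cite{CGJ23} for the second phase, as~\cite{ZAC26} does, can stop there. In \S\ref{sec:mhmc} we give a short proof for that phase too, so that the only outside inputs are the classical facts recalled in \S\ref{sec:background}.

\begin{remark}[Scope]
Our warm start algorithm is not the OBABCO chain of~\cite{ZAC26}. We make no claim about that chain or about the Harnack inequalities used to study it. Their main theorem asserts the existence of a sampler and does not depend on this choice.
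\end{remark}

\subsection{Related work}

\paragraph{From couplings to R\'enyi bounds.}
The closest work is that of Chen, Chewi, Lu, and Zhang~\cite{CCLZ26a}. Their recursive warm start generator adds Gaussian noise to an approximate sample and recurses on the resulting posterior. They show that this upgrades sub-Gaussian Wasserstein bounds to R\'enyi bounds. The scheme in \S\ref{ssec:alg} is this idea, which is a discrete form of stochastic localization~\cite{Eld13,EM22}. Their recursion ends with an exact diffusion sampler, and they apply it to a smoothed Picard integrator, for which they prove $W_q$ bounds. We supply a sub-Gaussian bound for plain leapfrog, and we prove the reduction from scratch with no terminal sampler and no mode finding. Sub-Gaussian couplings were used for R\'enyi bounds earlier in~\cite{AC24,BMW26}.

\paragraph{Unadjusted HMC.}
Wasserstein rates of order $d^{1/4}$ go back to~\cite{MV18}. Our contraction lemma follows the co-coercivity arguments of~\cite{CV22,BM25}. The device of taking the minimum of a coarse and a refined error bound comes from~\cite{ZAC26}. We replace the Banach-valued Hanson--Wright inequality used there by Gaussian concentration for a Lipschitz function.

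\paragraph{Metropolized HMC.}
Theorem~\ref{thm:mhmc} is a version of the result of Chen, Gatmiry, and Jiang~\cite{CGJ23}, for the position form of leapfrog. Their proof uses conductance and an inductive moment analysis of the energy error. We use instead a conditional form of Creutz's identity $\E e^{-\Delta H}=1$~\cite{Cre88} and a Bismut-type formula~\cite{EL94}. The latter is an infinitesimal version of the overlap bounds in~\cite{BE23,CGJ23}. We conclude with a weak Poincar\'e inequality, as in~\cite{ALPW22}, and with the interpolation from total variation to $\chi^2$ of~\cite[Lemma~5.2]{AC24}.

\paragraph{Other samplers.}
Several later algorithms have better rates or need fewer assumptions. Exact simulation of the underdamped Langevin diffusion reaches $d^{1/5}$ under higher-order smoothness~\cite{CCRZ26}. Event-driven proximal samplers reach total variation $\eps$ with $\Ot(d^{1/4})$ expected queries and no third derivative bound~\cite{CCLZ26a,CCLZ26b,YGC26}. For well-conditioned targets, constant accuracy, and unrestricted computation, $d^{o(1)}$ queries suffice~\cite{Ope26}. Our aim is a short proof, and we use none of these results.

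\section{Background}\label{sec:background}

We write $|\cdot|$ for the Euclidean norm. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to universal constants.

\begin{assumption}\label{as}
The potential $V$ is in $C^3(\R^d)$ and, for some $\alpha,\beta,\bH>0$ and all $x,y$,
\[
\alpha I\preceq\nabla^2V(x)\preceq\beta I\,,\qquad
\norm{\nabla^2V(x)-\nabla^2V(y)}_{\rm F}\le\bH\,|x-y|\,.
\]
We set $\kappa\deq\beta/\alpha$ and $\kH\deq\bH/\alpha^{3/2}$.
\end{assumption}

The last condition gives $\norm{\nabla^3V(x)[u]}_{\rm F}\le\bH|u|$ for all $x,u$. We normalize $\min V=0$ in the analysis, so that $|\nabla V|^2\le2\beta V$.

\subsection{Unadjusted and Metropolized HMC}\label{ssec:hmc}

Let $H(x,p)\deq V(x)+|p|^2/2$ and $\bpi\deq\pi\otimes\cN(0,I)\propto e^{-H}$. The flow $\dot x=p$, $\dot p=-\nabla V(x)$ preserves both $H$ and $\bpi$. We use the position form of the leapfrog step, $\Psi(x,p)\deq(x',p')$, where
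\begin{equation}\label{eq:leap}
m\deq x+\tfrac h2\,p\,,\qquad p'\deq p-h\,\nabla V(m)\,,\qquad x'\deq m+\tfrac h2\,p'\,.
\end{equation}
The energy error after $k$ steps is $w_k\deq H\circ\Psi^k-H$.

Fix an integration time $T$ and an integer $K\ge1$, and let $h\deq T/K$. An iteration of \emph{HMC} from $x$ draws $p\sim\cN(0,I)$ and moves to the position component of $\Psi^K(x,p)$. An iteration of (lazy) \emph{MHMC} makes this move with probability $\frac12\min\{1,e^{-w_K(x,p)}\}$, and otherwise stays at $x$. Either costs $O(K)$ queries. The map $\Psi$ preserves volume and is reversible under $p\mapsto-p$. Hence the MHMC kernel $M$ is self-adjoint on $L^2(\pi)$, and laziness gives $0\preceq M\preceq I$.

Replacing $V$ by $V(T\,\cdot)$ divides positions by $T$, makes the integration time $1$, and turns $(\alpha,\beta,\bH)$ into $(\alpha T^2,\beta T^2,\bH T^3)$. We call this \emph{rescaling}. It does not change $\kappa$ or $\kH$.

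\subsection{Divergences and the sub-Gaussian norm}

For $q>1$, the R\'enyi divergence is $\Ren_q(\mu\mmid\nu)\deq\frac1{q-1}\log\int(\D\mu/\D\nu)^q\,\D\nu$. It does not increase when the same map is applied to $\mu$ and $\nu$. Also $\chi^2=e^{\Ren_2}-1$. Under Assumption~\ref{as}, Pinsker's and Talagrand's inequalities (see~\cite{BGL14}) give
\begin{equation}\label{eq:compare}
\max\bigl\{2\,\mathsf{TV}^2(\mu,\pi),\ \tfrac\alpha2\,W_2^2(\mu,\pi)\bigr\}\le\mathsf{KL}(\mu\mmid\pi)\le\chi^2(\mu\mmid\pi)\,.
\end{equation}
For a random variable or vector $Z$, let $\norm Z_\psi\deq\inf\{b>0:\E\exp(|Z|^2/b^2)\le2\}$. This is a norm, so the triangle inequality applies to sums and integrals.

\subsection{Functional inequalities}

We use three classical facts.
\begin{enumerate}
\item \emph{Poincar\'e inequality}~\cite{BGL14}. If $\nabla^2V\succeq\alpha I$, then $\var_\pi f\le\alpha^{-1}\,\E_\pi|\nabla f|^2$.

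\item \emph{Exponential integrability}~\cite[Theorem~2.1]{BG99}, with the Bakry--\'Emery criterion. If $\nu\propto e^{-U}$ with $\nabla^2U\succeq I$, and $\phi\in L^1(\nu)$ is locally Lipschitz, then
\begin{equation}\label{eq:BG}
\E_\nu\exp(\phi-\E_\nu\phi)\le\E_\nu\exp(|\nabla\phi|^2)\,.
\end{equation}
In particular, $\norm{\phi-\E_\nu\phi}_\psi\lesssim L$ when $\phi$ is $L$-Lipschitz.

\item \emph{Gaussian integration by parts}~\cite[\S1.3]{Nua06}. Let $p\sim\cN(0,I)$. Let $u:\R^d\to\R^d$ and $\phi:\R^d\to\R$ be $C^1$ and bounded, with bounded derivatives. Then $u^*(p)\deq\ip{u(p)}p-\operatorname{div}u(p)$ has mean zero, and
\begin{equation}\label{eq:ibp}
\E\ip u{\nabla\phi}=\E[\phi\,u^*]\,,\qquad\E[(u^*)^2]\le\E|u|^2+\E\norm{\nabla u}_{\rm F}^2\,.
\end{equation}
\end{enumerate}

\section{Main result: a high-accuracy sampler with \texorpdfstring{$d^{1/4}$}{d\^{}(1/4)} queries}

\subsection{Formal statements}

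Below, $\Ot$ hides only powers of $\log(2+\kappa+\kH+d)$.

\begin{theorem}[High-accuracy sampling]\label{thm:main}
Let Assumption~\ref{as} hold, let $V$ be minimized at $0$, and let $0<\eps\le1/2$. There is an algorithm whose output is within $\eps$ of $\pi$ in each of $\mathsf{TV}$, $\sqrt{\mathsf{KL}}$, $\sqrt{\chi^2}$, and $\sqrt\alpha\,W_2$, and which on every run makes at most
\[
N=\Ot\Bigl((\kappa^{5/4}+\kappa^{1/2}\kH^{1/2})\,d^{1/4}+\kappa^{3/2}+(\kappa+\kH^{2/3})\,\bigl(d^{1/4}\log^{3/2}\tfrac1\eps+\log^2\tfrac1\eps\bigr)\Bigr)
\]
first-order queries. In particular, $N=\Ot\bigl((\kappa^{3/2}+\kappa^{1/2}\kH^{1/2}+\kH^{2/3})\,d^{1/4}\log^2\frac1\eps\bigr)$.
\end{theorem}

The last bound is that of~\cite[Theorem~3.4]{ZAC26}. The two phases have the following guarantees.

\begin{theorem}[Warm start]\label{thm:warm}
Let Assumption~\ref{as} hold, let $V$ be minimized at $0$, and let $q\ge2$. The algorithm of \S\ref{ssec:alg} outputs a sample whose law $\mu$ satisfies $\int(\D\mu/\D\pi)^q\,\D\pi\le2$, and hence $\Ren_q(\mu\mmid\pi)\le1$. The number of gradient queries is
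\[
O\Bigl(\bigl(q^{1/2}\,(\kappa^{5/4}+\kappa^{1/2}\kH^{1/2})\,d^{1/4}+q\,\kappa^{3/2}\bigr)\log^3(q\kappa d)\Bigr)\,.
\]
\end{theorem}

\begin{theorem}[MHMC from a warm start]\label{thm:mhmc}
Let Assumption~\ref{as} hold, let $0<\eps\le1/2$, and suppose that $\int(\D\mu/\D\pi)^3\,\D\pi\le2$. Put $\bar\kappa\deq\max\{\kappa,\kH^{2/3}\}$ and $\ell\deq\log(\bar\kappa d/\eps)$. Then $\chi^2(\mu M^n\mmid\pi)\le\eps^2/2$ for
\[
T=\min\{\beta^{-1/2},\bH^{-1/3}\}\,,\qquad K\asymp d^{1/4}\ell^{1/2}+\ell\,,\qquad n\asymp\bar\kappa\log\tfrac1\eps\,.
\]
\end{theorem}

\subsection{Proof of the sampling guarantee from the two phases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:warm} with $q=3$, and then Theorem~\ref{thm:mhmc}, which costs $O(nK)$ queries. The result has $\chi^2\le\eps^2/2$, and~\eqref{eq:compare} gives the other metrics.
\end{proof}

\section{Technical overview and road map}

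\paragraph{The warm start (Section~\ref{sec:warm}).}
Leapfrog is the midpoint rule for the integral form of Hamilton's equations. Its error is therefore governed by two time derivatives of the force along the exact flow. We collect these in one random variable $\Lambda$, whose sub-Gaussian norm at stationarity is of order $\sqrt d\,h^2+h$. Since the \emph{numerical} chain contracts, we can couple it to a stationary exact chain and charge every error to the latter.

Adding Gaussian noise turns this coupling into a R\'enyi bound, but for a noisy observation of $\pi$. We then condition on the observation, which doubles the strong convexity, and repeat with half the noise variance. After logarithmically many rounds the noise is negligible. H\"older's inequality combines the rounds.

\paragraph{The Metropolized phase (Section~\ref{sec:mhmc}).}
Given the midpoint $m$ of a leapfrog step, the momentum is strongly log-concave. The gradient of the energy error in the momentum is exactly $h/2$ times a second difference of the force, so $\Lambda$ controls it as well. Thus most proposals are accepted with constant probability. Separately, integration by parts transfers the Poincar\'e inequality of $\pi$ to the proposal. These two facts give convergence in $L^2$.

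\section{Analysis of unadjusted HMC}\label{sec:warm}

\subsection{Discretization error and contraction}\label{ssec:disc}

Until Proposition~\ref{prop:couple}, assume that $T=1$ and $\beta\le1$, so that $h=1/K$. Let $(x_t,p_t)$ be the exact flow from $(x,p)$, and put $g_t\deq\nabla V(x_t)$. Leapfrog from $(x,p)$ traces a piecewise linear path $\hat x_t$ whose velocity changes at the times $t_j\deq(j+\frac12)h$, $0\le j<K$. The HMC proposal is $\hat x_1$. For $0\le t\le1$,
\begin{equation}\label{eq:paths}
x_t=x+tp-\int_0^1(t-s)_+\,g_s\,\D s\,,\qquad
\hat x_t=x+tp-h\sum_j(t-t_j)_+\,\nabla V(\hat x_{t_j})\,.
\end{equation}
The weights $c_j\deq h\,(1-t_j)$ satisfy $h\,(t-t_j)_+\le c_j$ and $\sum_jc_j=\frac12$.

Let $R\deq\sqrt{2H(x,p)}$ and $F(x,p)\deq|\nabla^3V(x)[p,p]|/|p|$, with $F(x,0)\deq0$. We have $\dot g_t=\nabla^2V(x_t)\,p_t$ and $\ddot g_t=\nabla^3V(x_t)[p_t,p_t]-\nabla^2V(x_t)\,g_t$. Conservation of energy therefore gives
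\begin{equation}\label{eq:force}
|p_t|,\ |g_t|,\ |\dot g_t|\le R\,,\qquad|\ddot g_t|\le R\,\bigl(1+F(x_t,p_t)\bigr)\,.
\end{equation}
For $0<\tau\le1$, define
\[
F_\tau\deq\frac1\tau\int_0^\tau F(x_t,p_t)\,\D t\,,\qquad
\Lambda_\tau\deq R\,\min\{h,\ h^2(1+F_\tau)\}\,,\qquad
\Delta\deq(1+\bH)\sqrt d\,h^2+h\,.
\]

\begin{lemma}[Stationary estimate]\label{lem:Lambda}
If $(x,p)\sim\bpi$, then $\norm{\Lambda_\tau}_\psi\lesssim\Delta$.
\end{lemma}

\begin{lemma}[Position error]\label{lem:error}
For every $(x,p)$, we have $|\hat x_1-x_1|\le2\Lambda_1$.
\end{lemma}

\begin{lemma}[Contraction]\label{lem:contract}
The leapfrog paths from $(x,p)$ and $(y,p)$ satisfy $|\hat x_1-\hat y_1|\le(1-\frac\alpha{20})\,|x-y|$.
\end{lemma}

These lemmas yield the following coupling, which we state in the original units.

\begin{prop}[Sub-Gaussian coupling]\label{prop:couple}
Let Assumption~\ref{as} hold, with the minimizer of $V$ arbitrary. Let $X$ be the result of $n$ iterations of HMC from $0$ with $T=\beta^{-1/2}$. Then $X$ can be coupled with $Z\sim\pi$, $Z'\sim\pi$, and a random variable $\mathcal E$ so that
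\[
\sqrt\alpha\,|X-Z|\le e^{-n/(20\kappa)}\sqrt\alpha\,|Z'|+\mathcal E\,,\qquad
\norm{\mathcal E}_\psi\lesssim\frac{(\kappa^{1/2}+\kH/\kappa)\sqrt d}{K^2}+\frac{\kappa^{1/2}}K\,.
\]
\end{prop}

\subsection{The warm start algorithm}\label{ssec:alg}

Let $J\deq\lceil\log_2(4q\kappa d)\rceil$ and $r\deq2q\,(J+1)$. With $C$ a large universal constant, set
\[
n\deq\bigl\lceil20\kappa\log(4r\sqrt{2^Jd})\bigr\rceil\,,\qquad
K\deq\bigl\lceil C\,r^{1/2}(\kappa^{1/4}+\kappa^{-1/2}\kH^{1/2})\,d^{1/4}+C\,r\kappa^{1/2}\bigr\rceil\,.
\]
Start from $V_0\deq V$. For $k=0,\dots,J$, with $\alpha_k\deq2^k\alpha$, do the following.
\begin{itemize}
\item \emph{Sample.} Run $n$ iterations of HMC for $V_k$ from $0$, with $T=(2^k\beta)^{-1/2}$, to get $X_k$.
\item \emph{Add noise.} Set $Y_k\deq X_k+\alpha_k^{-1/2}\xi_k$, with a fresh $\xi_k\sim\cN(0,I)$.
\item \emph{Condition.} Set $V_{k+1}\deq V_k+\frac{\alpha_k}2\,|\cdot-Y_k|^2$.
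\end{itemize}
The output is $Y_J$. The algorithm makes $(J+1)\,nK$ gradient queries, which is within the bound of Theorem~\ref{thm:warm}.

Since $\nabla^2V_k=\nabla^2V+(\alpha_k-\alpha)I$, the potential $V_k$ satisfies Assumption~\ref{as} with parameters $(2^k\alpha,\,2^k\beta,\,2^{3k/2}\bH)$. Thus $\kappa$ and $\kH$ are the same in every round.

\subsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:Lambda}]
Use the second term of the minimum when $R\le3\sqrt d$ and the first otherwise:
\[
\Lambda_\tau\le3\sqrt d\,h^2\,(1+F_\tau)+hR\,\mathbf 1_{R>3\sqrt d}\,.
\]
Each $(x_t,p_t)$ has law $\bpi$, so Lemma~\ref{lem:chaos} gives $\norm{F_\tau}_\psi\lesssim\bH$. By Lemma~\ref{lem:moment}, $\E e^{R^2/4}=\E e^{V/2}\,\E e^{|p|^2/4}\le2^{3d/2}$. Hence
\[
\E\exp\bigl(\tfrac18R^2\,\mathbf 1_{R>3\sqrt d}\bigr)\le1+e^{-9d/8}\,2^{3d/2}\le2\,,
\]
and the last term in the bound on $\Lambda_\tau$ has $\psi$-norm at most $\sqrt8\,h$.
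\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Fix $t$ and let $\phi(s)\deq(t-s)_+\,g_s$. With $\omega(s)\deq\frac12\operatorname{dist}(s,h\mathbb Z)^2$, integration by parts expresses the error of the midpoint rule as
\[
D_t\deq\int_0^1\phi\,\D s-h\sum_j\phi(t_j)=-\int_0^1\omega'\phi'\,\D s=\int_0^1\omega\,\D\phi'\,.
\]
Here $|\omega'|\le h/2$ and $0\le\omega\le h^2/8$. For $s<t$ we have $\phi'=-g_s+(t-s)\,\dot g_s$ and $\phi''=-2\dot g_s+(t-s)\,\ddot g_s$. At $s=t$, the derivative $\phi'$ jumps from $-g_t$ to $0$. By~\eqref{eq:force}, $|\phi'|\le2R$, and the total variation of $\phi'$ is at most $R\,(4+F_1)$. The two expressions for $D_t$ therefore give $|D_t|\le\Lambda_1$.

Subtracting the equations in~\eqref{eq:paths} yields $\sup_t|\hat x_t-x_t|\le\frac12\sup_t|\hat x_t-x_t|+\Lambda_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Let $u_t\deq\hat x_t-\hat y_t$ and $b_j\deq\nabla V(\hat x_{t_j})-\nabla V(\hat y_{t_j})$, and put
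\[
B\deq\sum_jc_j\,|b_j|\,,\qquad S\deq\sum_jc_j\,\ip{u_{t_j}}{b_j}\,.
\]
By~\eqref{eq:paths}, $u_1=u_0-\sum_jc_jb_j$ and $|u_t-u_0|\le B$ for all $t$. Convexity and $\beta\le1$ give $|b_j|^2\le\ip{u_{t_j}}{b_j}$, so $B^2\le S/2$ by Cauchy--Schwarz. Therefore
\[
|u_1|^2\le|u_0|^2-2\sum_jc_j\ip{u_0}{b_j}+B^2\le|u_0|^2-2S+3B^2\le|u_0|^2-S/2\,.
\]
Next, average $|u_0|^2\le2|u_{t_j}|^2+2B^2$ with the weights $2c_j$. By strong convexity, $|u_0|^2\le4S/\alpha+S\le5S/\alpha$. Thus $|u_1|^2\le(1-\alpha/10)\,|u_0|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:couple}]
Rescale so that $T=\beta=1$, $\alpha=1/\kappa$, and $\bH=\kH/\kappa^{3/2}$. Let $X^i$ be the HMC iterates and $P^i$ the momenta they use. Let $Z^i$ be the chain that uses the same momenta with the exact flow, started from an independent $Z^0\sim\pi$. Then $(Z^i,P^i)\sim\bpi$ for every $i$. Comparing both chains with the leapfrog path from $(Z^i,P^i)$, Lemmas~\ref{lem:error} and~\ref{lem:contract} give
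\[
|X^{i+1}-Z^{i+1}|\le(1-\tfrac\alpha{20})\,|X^i-Z^i|+2\Lambda_1(Z^i,P^i)\,.
\]
Take $Z\deq Z^n$, $Z'\deq Z^0$, and $\mathcal E\deq2\sqrt\alpha\sum_{i<n}(1-\frac\alpha{20})^{n-1-i}\Lambda_1(Z^i,P^i)$. Lemma~\ref{lem:Lambda} gives $\norm{\mathcal E}_\psi\lesssim\sqrt\kappa\,\Delta$, which is the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
Let $\mathbf P$ be the law of $(Y_0,\dots,Y_J)$ under the algorithm. Let $\mathbf Q$ be its law when instead $Y_k=X^\star+\alpha_k^{-1/2}\xi_k$ for a single $X^\star\sim\pi$. In both cases $V_k$ is the same function of the past $Y_{<k}$.

By Bayes' rule, the law of $X^\star$ given $Y_{<k}$ is $\pi_k\propto e^{-V_k}$. So the law of $Y_k$ given $Y_{<k}$ is $\pi_k*\gamma_k$ under $\mathbf Q$, where $\gamma_k\deq\cN(0,\alpha_k^{-1}I)$. Under $\mathbf P$ it is $\mu_k*\gamma_k$, where $\mu_k$ is the law of the HMC output for $V_k$. Hence
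\[
\frac{\D\mathbf P}{\D\mathbf Q}=\prod_{k=0}^JL_k\,,\qquad L_k\deq\frac{\mu_k*\gamma_k}{\pi_k*\gamma_k}(Y_k)\,.
\]

\textbf{Step 1: one round.}
Draw $Y_{<k}$ from $\mathbf Q$. Given it, let $(X,Z,Z',\mathcal E)$ be the coupling of Proposition~\ref{prop:couple} for $V_k$. The function $(a,b)\mapsto a^rb^{1-r}$ is jointly convex, so Jensen's inequality and a Gaussian integral give
\[
\E_{\mathbf Q}L_k^r\le\E\int\gamma_k(y-X)^r\,\gamma_k(y-Z)^{1-r}\,\D y=\E\exp\Bigl(\frac{r(r-1)}2\,\alpha_k\,|X-Z|^2\Bigr)\,.
\]
Given $Y_{<k}$, the point $Z'$ has the same law as $X^\star$. So unconditionally $Z'\sim\pi$, and Lemma~\ref{lem:moment} gives $\norm{\sqrt{\alpha_k}\,Z'}_\psi\le2\sqrt{2^Jd}$. The bound on $\norm{\mathcal E}_\psi$ holds for every past, hence also unconditionally. By the choice of $n$ and $K$,
\[
\norm{\sqrt{\alpha_k}\,(X-Z)}_\psi\le\frac1{2r}+\frac1{2r}=\frac1r\,,\qquad\text{and so}\qquad\E_{\mathbf Q}L_k^r\le2\,.
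\]

\textbf{Step 2: all rounds.}
Since $r=2q\,(J+1)$, H\"older's inequality gives $\E_{\mathbf Q}\prod_kL_k^{2q}\le2$. The law of $Y_J$ is $\mu$ under $\mathbf P$ and $\nu\deq\pi*\gamma_J$ under $\mathbf Q$. By data processing, $\int(\mu/\nu)^{2q}\,\D\nu\le2$.

\textbf{Step 3: the remaining noise.}
For $\zeta\sim\gamma_J$, convexity of $V$ gives
\[
\frac{\nu(y)}{\pi(y)}=\E e^{V(y)-V(y-\zeta)}\le\E e^{\ip{\nabla V(y)}\zeta}=\exp\Bigl(\frac{|\nabla V(y)|^2}{2\alpha_J}\Bigr)\,.
\]
Since $\alpha_J\ge4q\beta d$, Lemma~\ref{lem:moment} gives $\int(\nu/\pi)^{2q-1}\,\D\pi\le2$. Finally, by Cauchy--Schwarz,
\[
\int\Bigl(\frac\mu\pi\Bigr)^q\D\pi\le\Bigl(\int\Bigl(\frac\mu\nu\Bigr)^{2q}\D\nu\Bigr)^{1/2}\Bigl(\int\Bigl(\frac\nu\pi\Bigr)^{2q-1}\D\pi\Bigr)^{1/2}\le2\,.\qedhere
\]
\end{proof}

\section{Analysis of Metropolized HMC}\label{sec:mhmc}

\subsection{Energy error and a Poincar\'e inequality for the proposal}

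Rescale by the time $T$ of Theorem~\ref{thm:mhmc}. Then $T=1$, $\beta\le1$, $\bH\le1$, and $\alpha=1/\bar\kappa$. We keep the notation of \S\ref{ssec:disc} and take $(x,p)\sim\bpi$.

\begin{lemma}[Energy error]\label{lem:energy}
We have $\Prob(w_K>1)\le6K\exp(-c/\Delta)$.
\end{lemma}

\begin{lemma}[Poincar\'e inequality for the proposal]\label{lem:gap}
For every bounded measurable $f$,
\[
\var_\pi f\le\frac{14}\alpha\,\E\bigl[(f(\hat x_1)-f(x))^2\bigr]\,.
\]
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
\textbf{Step 1: conditioning on the midpoint.}
Consider a single step~\eqref{eq:leap} in the coordinates $(m,p)$. Given $m$, the momentum has density proportional to $e^{-U}$, where $U(p)\deq V(m-\frac h2p)+\frac12|p|^2$. Note that $\nabla^2U\succeq I$ and
\[
w_1=U(h\nabla V(m)-p)-U(p)\,.
\]
Write $\E_m$ for expectation given $m$, and $\nabla w_1$ for the gradient in $p$ with $m$ fixed. The last display implies
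\[
\E_me^{-w_1}=1\,,\qquad\nabla w_1=\tfrac h2\,\bigl(\nabla V(x)-2\nabla V(m)+\nabla V(x')\bigr)\,.
\]
Applying~\eqref{eq:BG} to $-w_1$ gives $e^{\E_mw_1}\le\E_me^{|\nabla w_1|^2}$. Applying it to $\lambda w_1$ with $\lambda\ge1$, and using Jensen's inequality, gives
\begin{equation}\label{eq:mgf}
\E_me^{\lambda w_1}\le\bigl(\E_me^{|\nabla w_1|^2}\bigr)^\lambda\;\E_me^{\lambda^2|\nabla w_1|^2}\le\E_me^{2\lambda^2|\nabla w_1|^2}\,.
\end{equation}

\textbf{Step 2: one leapfrog step.}
We have $x'=x+hp-\frac{h^2}2\nabla V(m)$ and $|\nabla V(m)|\le2R$. By~\eqref{eq:paths} and~\eqref{eq:force}, $|m-x_{h/2}|\le\frac18h^2R$ and $|x'-x_h|\le\frac32h^2R$. Also by~\eqref{eq:force},
\[
|g_0-2g_{h/2}+g_h|\le\min\Bigl\{\int_0^h|\dot g_t|\,\D t\,,\ \frac h2\int_0^h|\ddot g_t|\,\D t\Bigr\}\le\Lambda_h\,.
\]
Since $h^2R\le\Lambda_h$, it follows that $|\nabla w_1|\le\frac h2\,(\Lambda_h+2h^2R)\le2h\Lambda_h$.

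Let $\lambda\deq c/(h\Delta)$ with $c$ small. If $\lambda<1$, then $c/\Delta<1$ and the lemma is trivial. Otherwise,~\eqref{eq:mgf} and Lemma~\ref{lem:Lambda} give $\E e^{\lambda w_1}\le2$. Hence $\Prob(w_1>h)\le2e^{-c/\Delta}$.

\textbf{Step 3: the whole trajectory.}
If $w_K=\sum_{k<K}w_1\circ\Psi^k$ exceeds $1=Kh$, then $w_1\circ\Psi^k>h$ for some $k<K$. For the first such $k$, we have $w_k\le kh\le1$. On the set $\{w_k\le1\}$, we have $e^{-H}\le e\cdot e^{-H\circ\Psi^k}$. Since $\Psi$ preserves volume,
\[
\Prob(w_1\circ\Psi^k>h,\ w_k\le1)\le e\,\Prob(w_1>h)\,.
\]
Summing over $k<K$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
By density in $L^2(\pi+\law(\hat x_1))$, we may assume that $f$ is smooth with compact support. Let $\bar f(x)\deq\E_pf(\hat x_1)$. Fix $x$ and a unit vector $v$. We look for a change of momentum $u=u(p)$ that has the same first-order effect on $\hat x_1$ as moving $x$ along $v$.

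\textbf{Step 1: constructing $u$.}
Let $A_j\deq\nabla^2V(\hat x_{t_j})$ and $G(t,s)\deq t\,(1-s)-(t-s)_+$, so that $0\le G\le\frac14$ on $[0,1]^2$. Consider the equation
\begin{equation}\label{eq:bvp}
z_t=(1-t)\,v+h\sum_jG(t,t_j)\,A_jz_{t_j}\,,\qquad0\le t\le1\,.
\end{equation}
At the times $t_j$, this is a fixed point equation for a $\frac14$-contraction in the norm $\max_j|z_{t_j}|$. So it has a unique solution, which is $C^1$ in $p$ and satisfies $|z_{t_j}|\le\frac43$. Also $z_1=0$.

Put $u\deq v-\sum_jc_jA_jz_{t_j}$. Then~\eqref{eq:bvp} reads $z_t=v-tu-h\sum_j(t-t_j)_+A_jz_{t_j}$. This is the linearization of~\eqref{eq:paths}, and it determines $z$ recursively. Thus $z_t$ is the derivative of $\hat x_t$ with respect to $(x,p)$ in the direction $(v,-u)$. Since $z_1=0$,
\begin{equation}\label{eq:trade}
\ip v{\nabla_x[f(\hat x_1)]}=\ip u{\nabla_p[f(\hat x_1)]}\,.
\end{equation}

\textbf{Step 2: bounding $u$.}
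We have $|u|\le1+\frac12\cdot\frac43=\frac53$. Differentiating~\eqref{eq:paths} shows that $\sup_t\norm{\nabla_p\hat x_t}_{\rm op}\le1+\frac12\sup_t\norm{\nabla_p\hat x_t}_{\rm op}$, so this supremum is at most $2$. Let $B\deq\max_j\norm{\nabla_p(A_jz_{t_j})}_{\rm F}$. By~\eqref{eq:bvp}, $\norm{\nabla_pz_{t_j}}_{\rm F}\le B/4$. The identity
\[
\nabla_p(A_jz_{t_j})=\nabla^3V(\hat x_{t_j})[z_{t_j}]\;\nabla_p\hat x_{t_j}+A_j\,\nabla_pz_{t_j}
\]
and $\bH\le1$ give $B\le\frac83+\frac B4$. So $B\le4$ and $\norm{\nabla_pu}_{\rm F}\le2$. By~\eqref{eq:ibp}, $\E_p[(u^*)^2]\le\frac{25}9+4\le7$.

\textbf{Step 3: conclusion.}
By~\eqref{eq:trade} and~\eqref{eq:ibp}, $\ip v{\nabla\bar f(x)}=\E_p[(f(\hat x_1)-\bar f(x))\,u^*]$. Hence $|\nabla\bar f(x)|^2\le7\var_pf(\hat x_1)$. Using the Poincar\'e inequality for $\pi$ and $\alpha\le1$,
\begin{align*}
\var_\pi f&\le2\var_\pi\bar f+2\,\E_\pi[(\bar f-f)^2]\\
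&\le\frac{14}\alpha\,\E\bigl[\var_pf(\hat x_1)+(\bar f(x)-f(x))^2\bigr]=\frac{14}\alpha\,\E\bigl[(f(\hat x_1)-f(x))^2\bigr]\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mhmc}]
Let $\delta\deq\Prob(w_K>1)$, and let $f$ take values in $[0,1]$. Inner products and norms are taken with respect to $\pi$. By reversibility,
\[
\ip f{f-Mf}=\tfrac14\,\E\bigl[(f(\hat x_1)-f(x))^2\min\{1,e^{-w_K}\}\bigr]\ge\tfrac1{4e}\,\bigl(\E[(f(\hat x_1)-f(x))^2]-\delta\bigr)\,.
\]
Since $M^2\preceq M$ and $56e<154$, Lemma~\ref{lem:gap} gives
\[
\var_\pi Mf\le\var_\pi f-\ip f{f-Mf}\le\bigl(1-\tfrac\alpha{154}\bigr)\var_\pi f+\delta\,.
\]
The function $Mf$ again takes values in $[0,1]$. Iterating, $\var_\pi M^nf\le\eta\deq e^{-\alpha n/154}+n\delta$.

Let $\rho\deq\D\mu/\D\pi$, so that $\mu M^n$ has density $\rho_n\deq M^n\rho$. Taking $f\deq\mathbf 1_{\rho_n>1}$,
\[
\norm{\rho_n-1}_{L^1}=2\,\ip\rho{M^nf-\E_\pi f}\le2\,\norm\rho_{L^2}\sqrt\eta\le3\sqrt\eta\,.
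\]
Moreover $\norm{\rho_n-1}_{L^3}\le\norm\rho_{L^3}+1\le3$. By Cauchy--Schwarz,
\[
\chi^2(\mu M^n\mmid\pi)=\norm{\rho_n-1}_{L^2}^2\le\norm{\rho_n-1}_{L^1}^{1/2}\,\norm{\rho_n-1}_{L^3}^{3/2}\le9\,\eta^{1/4}\,.
\]

It remains to ensure that $\eta\le(\eps^2/18)^4$. Choosing $n\asymp\bar\kappa\log(1/\eps)$ makes the first term of $\eta$ at most half of this. Now take $K\deq\lceil A\,(d^{1/4}\ell^{1/2}+\ell)\rceil$ with $A\ge1$. Then $\Delta\le3/(A\ell)$, so Lemma~\ref{lem:energy} gives $n\delta\le6nKe^{-cA\ell/3}$. Since $nK\eps^{-8}\le Ae^{C\ell}$ and $\ell\ge\log2$, a large universal constant $A$ handles the second term.
\end{proof}

\appendix
\section{Helper lemmas}

Both lemmas are under Assumption~\ref{as}, with $\min V=0$.

\begin{lemma}[Moments of $\pi$]\label{lem:moment}
We have $\E_\pi e^{V/2}\le2^d$ and $\E_\pi\exp(|\nabla V|^2/(4\beta d))\le2$. If $V$ is minimized at $0$ and $X\sim\pi$, then $\norm{\sqrt\alpha\,X}_\psi\le2\sqrt d$.
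\end{lemma}
\begin{proof}
Let $x_\star$ be the minimizer. Convexity gives $V(x)/2\ge V((x+x_\star)/2)$, so $\int e^{-V/2}\le2^d\int e^{-V}$. This is the first claim. By Jensen's inequality, $\E_\pi e^{V/(2d)}\le2$. The other claims follow from $|\nabla V|^2\le2\beta V$ and $\alpha|x-x_\star|^2\le2V(x)$.
\end{proof}

\begin{lemma}[Third derivative in a Gaussian direction]\label{lem:chaos}
For every $x$ and for $p\sim\cN(0,I)$, the variable $F(x,p)=|\nabla^3V(x)[p,p]|/|p|$ satisfies $\norm{F(x,p)}_\psi\lesssim\bH$.
\end{lemma}
\begin{proof}
Let $A\deq\nabla^3V(x)$. Since $|A[u,v]|\le\bH|u|\,|v|$, the map $p\mapsto A[p,p]/|p|$ is $3\bH$-Lipschitz. By~\eqref{eq:BG}, it suffices to show that $\E F\lesssim\bH$.

Let $A_k\deq A[e_k]$, so that $\norm{A_k}_{\rm F}\le\bH$. The vector $(\tr A_k)_{k\le d}$ has norm at most $\bH\sqrt d$, because $|\tr A[u]|\le\sqrt d\,\norm{A[u]}_{\rm F}\le\bH\sqrt d\,|u|$. Hence
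\[
\E|A[p,p]|^2=\sum_{k=1}^d\bigl((\tr A_k)^2+2\norm{A_k}_{\rm F}^2\bigr)\le3\bH^2d\,.
\]
The length $|p|$ is independent of the direction $p/|p|$, with $\E|p|^2=d$ and $\E|p|^4=d\,(d+2)$. Therefore $\E F^2=\E|A[p,p]|^2/(d+2)\le3\bH^2$.
\end{proof}

\end{document}
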